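\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage,amssymb}

\newcommand{\ep}{\varepsilon}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\fS}{{\mathfrak S}}
\newcommand{\bA}{{\mathbf A}}
\newcommand{\bG}{{\mathbf G}}
\newcommand{\bY}{{\mathbf Y}}
\newcommand{\lin}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\begin{document}

\title{Long prime chains and the height of Pratt trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

A prime chain is a sequence of primes $p_0,p_1,p_2,\dots$ in which $p_{k+1}\equiv1\pmod{p_k}$ for every $k$; an example is $2,5,11,23,47$. Chains govern the iterates of Carmichael's function $\lambda$, since if $p_k$ divides $n$ then $p_0$ divides the $k$th iterate of $\lambda$ at $n$. Slowly growing chains also supply good moduli for the power generator $x\mapsto x^\ell\pmod n$, whose period divides $\lambda(\lambda(n))$. The number of terms in the longest chain ending at $p$ is denoted $H(p)$. It is the height of the Pratt tree, the recursive certificate that $p$ is prime.

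How slowly can a chain grow? Trivially $p_k\ge2^k$, and Martin and Pomerance \cite{MP} close their paper on the iterated $\lambda$-function by discussing whether long chains can come near this bound. Erd\H os asked whether there is an infinite chain with $p_k\le\exp(k(\log k)^{1+o(1)})$; see \cite{B}. The known constructions are larger by a full exponential. Linnik's theorem gives a chain with $\log\log p_k\ll k$, and the Generalized Riemann Hypothesis, which allows $p_{k+1}\le p_k^{2+o(1)}$, affects only the implied constant. Ford, Konyagin, and Luca \cite{FKL} proved that
\[
\limsup_{p\to\infty}\frac{H(p)}{\log\log p}~\ge~\frac1{\log2},
\]
and that the Elliott--Halberstam conjecture makes the left side infinite. They describe an unconditional proof of the latter conclusion as ``extremely hard''.

In this paper we prove that $H(p)$ is infinitely often as large as $(\log\log p)^{2-o(1)}$, and that almost every prime begins an infinite chain with $p_{k+1}=p_k^{1+o(1)}$. There are two obstacles. We need primes $p\equiv1\pmod m$ with $m$ nearly as large as $p$; a uniform asymptotic formula in this range is already asked for in \cite[Section 7]{MP}. Moreover, the primes that end very long chains are sparse, so we can tolerate only an exceptional set of moduli whose density is smaller than every power of $1/\log m$. The Elliott--Halberstam conjecture in its usual form gives no explicit bound of this strength.

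The closest earlier work is the recent proof by OpenAI \cite{O1} of the Poisson--Dirichlet law for the prime factors of $p-1$; see also \cite{O2}, and \cite{Li,W} for related applications. It rests on a Type II estimate that saves any fixed power of $\log x$ when $p-1$ is weighted by a fixed number of small prime factors. We take our framework from \cite{O1}: the use of Cauchy's inequality to reach a determinant equation, the padding of that equation by auxiliary primes, the model of divisibility by random lines, and the removal of lattice vectors that fail a Diophantine condition. That framework has precedents in the work of Helfgott and Radziwi\l\l\ \cite{HR} and Pilatte \cite{Pi}.

Our new step is to single out one prime factor of $p-1$, much larger than the other selected factors, and to use the randomness at this prime alone. The problem then concerns a random submatrix of a fixed matrix, in the spirit of \cite{RV,T1}, and the matrix Chernoff inequality replaces the analysis of recurring primes in \cite{O1}. The resulting estimate is uniform in the number of small prime factors. We may therefore use a positive proportion of all the prime factors of a typical integer, and each of them saves a power of $\log x$.

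The Type II estimate is proved here in full. Apart from standard results, our only input is the theorem of the preprint \cite{O3} (see also \cite[Corollary 14.1]{Liu}) that \emph{no Dirichlet $L$-function vanishes in the half-plane $\Re s>7/8$}.

We now state the results precisely.

\begin{theorem}\label{chain.thm}
There are positive constants $c,C$ such that all but $O(x\exp(-c(\log\log x)^2))$ primes $p_0\le x$ begin an infinite prime chain satisfying
\begin{equation}\label{chain.growth}
p_{k+1}~\le~p_k^{\,1+C\log\log\log p_k/\log\log p_k}\qquad(k\ge0).
\end{equation}
In particular, there is an infinite prime chain with $\log\log p_k\ll\sqrt{k\log k}$ for $k\ge2$, and for all large $x$,
\[
\max_{p\le x}H(p)~\gg~\frac{(\log\log x)^2}{\log\log\log x}.
\]
\end{theorem}

Let $\theta(x;m,1)$ be the sum of $\log p$ over the primes $p\le x$ with $p\equiv1\pmod m$.

\begin{theorem}\label{ap.thm}
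There is a constant $c_0>0$ with the following property. For every large $x$ there is a set $\mathcal E(x)$ of positive integers with
\[
\sum_{m\in\mathcal E(x)}\frac1m~\le~\exp\big({-c_0}(\log\log x)^2\big)
\]
such that, uniformly for $m\le x\exp(-(\log x)^{199/200})$ outside $\mathcal E(x)$,
\[
\theta(x;m,1)~=~\frac x{\phi(m)}\Big(1+O\big((\log x)^{-1/100}\big)\Big).
\]
\end{theorem}

For chains of fixed length we can come much closer to the Sophie Germain chains $p_{i+1}=2p_i+1$.

\begin{theorem}\label{polylog.thm}
For all $k,A\ge1$ there is a number $C$ such that all but $O_{k,A}(x/(\log x)^A)$ primes $p_0\le x$ begin a prime chain $p_0,\dots,p_k$ with $p_k\le p_0(\log p_0)^C$.
\end{theorem}

\begin{theorem}\label{cycles.thm}
There is an absolute constant $C$ such that, for each integer $\ell\ge2$, the map $x\mapsto x^\ell\pmod p$ has at most $(\log p)^C$ cycles for infinitely many primes $p$.
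\end{theorem}

\section{Notation, plan of the proof, and preliminaries}

We reserve $p$ and $q$ for primes. The number $x$ is large, $\cL=\log x$, and $y=\log\log x$. We write $e(t)=e^{2\pi it}$ and let $\tau$ be the divisor function. The symbol $\|\cdot\|$ denotes the distance to the nearest integer for a real number, the Euclidean norm for a vector, and the operator norm for a matrix. Implied constants, including those in exponents, are absolute unless indicated otherwise.

Let $\vartheta(n)=\log n$ if $n$ is prime and $\vartheta(n)=0$ otherwise, and put
\[
\fS(u)=\prod_{p\mid u}\frac p{p-1}\prod_{p\nmid u}\Big(1-\frac1{(p-1)^2}\Big),\qquad
\Delta(u)=\vartheta(u+1)-\fS(u).
\]
Then $0\le\fS(u)\ll y$ for $u\le8x$, and $\fS(u)>1$ for even $u$.

We count primes $am+1$ by factoring the multiplier $a$. Let $\cP_1$ and $\cP_2$ be the sets of primes with $\cL^{1/20}<\log p\le\cL^{1/10}$ and $\cL^{3/20}<\log p\le\cL^{1/5}$, respectively, and let $\omega_i(a)$ be the number of primes of $\cP_i$ dividing $a$. With $K_0=\lfloor y/100\rfloor$, define a weight of Ramar\'e's type by
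\[
W(a)~=~\sum_{a=bqg}\binom{\omega_1(g)+K_0}{K_0}^{-1}\frac1{\omega_2(g)+1},
\]
where $b$ runs over products of $K_0$ distinct primes of $\cP_1$, $q$ over $\cP_2$, and $g$ over positive integers. Our first proposition says that this weight may be inserted for every modulus.

\begin{prop}\label{weight.prop}
Let $m\le x\exp(-\cL^{199/200})$ and $A=(x-1)/m$. Then
\[
\theta(x;m,1)-\frac x{\phi(m)}~=~\sum_{a\le A}W(a)\Delta(am)+O(A\cL^{-1/100}).
\]
Also, the sum of $W(a)$ over those $a\le A$ with $W(a)>1$ is $O(A\cL^{-2})$.
\end{prop}

The second proposition is the main estimate of the paper.

\begin{prop}\label{main.prop}
Let $K$ be an integer with $1\le K\le y$. Let $\cB\subset(B,2B]$ be a nonempty set of products of $K$ distinct primes from $(\cL^K,\exp(\cL^{1/8})]$. Let $\cQ$ be the set of primes in a subinterval of $(Q,2Q]$, where $B^{1000}\le Q\le\exp(\cL^{1/4})$. Then
\[
\sum_{x<BQh\le2x}\bigg|\sum_{b\in\cB}\sum_{q\in\cQ}\Delta(bqh)\bigg|~\ll~x\cL^{O(1)-K/40}.
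\]
\end{prop}

\begin{proof}[Proof of Theorem \ref{ap.thm}]
Insert the definition of $W$ in Proposition \ref{weight.prop}. With $\rho=1+\cL^{-2}$, divide the pairs $(b,q)$ among $O(\cL^6)$ nonempty boxes $(B,\rho B]\times(Q,\rho Q]$. In each box keep only those $g$ with
\[
x\cL^{-2}<BQgm\le(x-1)\rho^{-2}.
\]
For these $g$, the condition $bqg\le A$ holds throughout the box. The discarded terms have $a\ll A\cL^{-2}$ or $A\rho^{-2}<a\le A$, so they contribute $O(A/\cL)$ by the last part of Proposition \ref{weight.prop}. The remaining terms contribute at most
\[
E(m)=\sum_{\text{boxes}}\ \sum_{\substack{x\cL^{-2}<BQh\le x\\ m\mid h}}|D(h)|,\qquad\text{where }D(h)=\sum_{(b,q)\text{ in the box}}\Delta(bqh).
\]
Since $\log B\le y\cL^{1/10}$ and $\log Q\ge\cL^{3/20}-1$, Proposition \ref{main.prop} applies with $K=K_0$ on each dyadic range of $h$. Combining it with Cauchy's inequality and the trivial bound $D(h)\ll BQ\cL$, we obtain
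\[
\sum_mE(m)~\le~\sum_{\text{boxes}}\Big(\sum_h\tau(h)^2|D(h)|\Big)^{1/2}\Big(\sum_h|D(h)|\Big)^{1/2}~\ll~x\cL^{O(1)-K_0/80}.
\]
Take $\mathcal E(x)$ to be the set of $m$ with $E(m)>x/(m\cL)$. Its reciprocal sum is at most $\cL^{O(1)-K_0/80}\le\exp(-y^2/9000)$, and the asserted formula holds for all other $m$.
\end{proof}

The next argument is a variant of the induction in \cite[Theorem 3(b)]{FKL}.

\begin{proof}[Proof of Theorem \ref{chain.thm}]
Put $c_1=c_0/4$. Starting from a large number $x_0$, define
\[
y_k=\log\log x_k,\qquad\eta_k=\frac{\log y_k}{c_1y_k},\qquad I_k=(x_k,x_k^{1+\eta_k}],\qquad x_{k+1}=x_k^{1+3\eta_k}.
\]
Let $S_0$ be a set of primes in $I_0$, and let $S_{k+1}$ consist of the primes in $I_{k+1}$ that are congruent to $1$ modulo some member of $S_k$. We claim that if
\begin{equation}\label{induction}
\sum_{p\in S_k}\frac1p~\ge~\exp(-c_1y_k^2)
\end{equation}
holds for $k=0$, then it holds for all $k$.

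Assume \eqref{induction}, and let $t$ run over the powers of $2$ in $I_{k+1}$. Remove from $S_k$ the members of all the sets $\mathcal E(t)$. Their reciprocal sum is $O(\exp(y_k-c_0y_k^2))$, which is less than half the right side of \eqref{induction}. Each remaining $p$ is at most $t^{1-\eta_k}$, so Theorem \ref{ap.thm} gives
\[
\sum_{\substack{t<p'\le2t\\ p'\equiv1\ (\mathrm{mod}\ p)}}\frac1{p'}~\ge~\frac1{3p\log x_{k+1}}
\]
whenever $t,2t\in I_{k+1}$. There are at least $\eta_k\log x_{k+1}$ such $t$. No $p'$ arises from two different primes $p$, because $p'<x_k^2$. Hence
\[
\sum_{p'\in S_{k+1}}\frac1{p'}~\ge~\frac{\eta_k}6\exp(-c_1y_k^2)~\ge~\exp(-c_1y_k^2-\log y_k).
\]
As $y_{k+1}\ge y_k+\eta_k$, we have $c_1y_{k+1}^2\ge c_1y_k^2+2\log y_k$, and the claim follows.

Thus the finite sets $S_k$ are all nonempty, and K\"onig's lemma gives an infinite chain with $p_k\in S_k$. It satisfies $p_{k+1}\le p_k^{1+5\eta_k}$, which implies \eqref{chain.growth}. It follows that the set of primes in $(x_0,2x_0]$ beginning no chain as in \eqref{chain.growth} must fail \eqref{induction}, and so has at most $2x_0\exp(-c_1y_0^2)$ members. Summing over dyadic intervals proves the first assertion.

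Finally, fix one such chain and put $u_k=\log\log p_k$. Then $u_{k+1}-u_k\ll(\log u_k)/u_k$, so $u_k^2/\log u_k$ increases by $O(1)$ at each step. Therefore $u_k^2/\log u_k\ll k$ for $k\ge1$, and both remaining assertions follow since $H(p_k)>k$.
\end{proof}

We end this section with the standard estimates that we need. The zero-free half-plane $\Re s>7/8$ implies, by the usual contour integration, that
\begin{align}
\sum_{p\le z}\chi(p)p^{-it}\log p~&=~1_{\chi=\chi_0}\frac{z^{1-it}}{1-it}+O(z^{8/9}\cL^2),\label{primes}\\
\sum_{d\le z}\mu(d)\chi(d)d^{-it}~&\ll_\ep~z^{8/9}x^\ep,\label{mobius}
\end{align}
for $z\le x$, $|t|\le x^3$, and all characters $\chi$ of modulus at most $x$. It also gives $1/\zeta(s)\ll_\ep(1+|s|)^\ep$ for $\Re s\ge8/9$. For the large sieve, Vaughan's identity, and the mean value theorem for Dirichlet polynomials we refer to \cite{IK}.

Let $n$ be prime, and for $n\nmid u$ let $\bar u\in(0,n)$ be the inverse of $u$ modulo $n$. If $n\nmid g$, and $I_1\subset\mathbb R$ and $I_2\subset[0,1]$ are intervals, then
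\begin{multline}\label{kloosterman}
\#\{u\in I_1:\ n\nmid u,\ \bar u/n\in I_2,\ u\equiv r,\ \bar u\equiv s\ (\mathrm{mod}\ g)\}\\
=~\frac{|I_1||I_2|}{g^2}+O\Big(\Big(1+\frac{|I_1|}n\Big)n^{1/2}\log^2n\Big).
\end{multline}
This follows on writing $u=r+gu_1$ and $\bar u=s+gu_2$, completing the sums over $u_1,u_2$, and using Weil's bound for Kloosterman sums.

Schur's test says that the squared norm of a matrix is at most the product of its largest absolute row sum and its largest absolute column sum. Lastly, let $\mathbf X_j$ be finitely many independent random positive semidefinite matrices of dimension at most $e^k$, with $\|\mathbf X_j\|\le\rho$ and $\|\sum\E\mathbf X_j\|\le\nu$. The matrix Chernoff inequality \cite[Theorem 1.1]{T2} shows that $\|\sum\mathbf X_j\|\ge t$ has probability at most $e^{k-t/\rho}$ for $t\ge e^2\nu$. Integrating, we get
\begin{equation}\label{chernoff}
\Big(\E\Big\|\sum_j\mathbf X_j\Big\|^k\Big)^{1/k}~\ll~\nu+k\rho.
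\end{equation}

\section{Multipliers with few small prime factors}

\begin{proof}[Proof of Proposition \ref{weight.prop}]
At most $A\exp(-\cL^{1/20})$ integers $a\le A$ are divisible by the square of a prime in $\cP_1\cup\cP_2$. Since $W(a)\le\cL^{K_0+1}$ always, the sum of $1+W(a)$ over these $a$ is $O(A\cL^{-2})$. For every other $a$ we have $W(a)=1$ if $\omega_1(a)\ge K_0$ and $\omega_2(a)\ge1$, and $W(a)=0$ otherwise. This proves the last assertion, and it shows that
\begin{equation}\label{remove.W}
\sum_{a\le A}(1-W(a))\Delta(am)~\ll~\frac A\cL+2^{K_0}\sum_{i=1}^2\sum_{a\le A}2^{-\omega_i(a)}\big(\vartheta(am+1)+y\big).
\end{equation}

Let $\mathcal S\subset\cP_i$. Sift $a$ by the primes of $\mathcal S$ and, for the term $\vartheta(am+1)$, also sift $am+1$ by the primes up to $A^{1/10}$. Brun's sieve \cite[Theorem 2.2]{HRi} and the bound $m/\phi(m)\ll y$ give
\[
\sum_{\substack{a\le A\\ p\nmid a\text{ for }p\in\mathcal S}}\big(\vartheta(am+1)+y\big)~\ll~\frac{Ay\cL}{\log A}\prod_{p\in\mathcal S}\Big(1-\frac1p\Big).
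\]
Average over all subsets $\mathcal S$. The left side becomes the inner sum in \eqref{remove.W}. The product becomes $\prod_{p\in\cP_i}(1-\frac1{2p})\ll\cL^{-1/40}$, because $\sum_{p\in\cP_i}1/p=y/20+o(1)$. Since $2^{K_0}\le\cL^{0.007}$ and $\cL/\log A\ll\cL^{0.005}$, the right side of \eqref{remove.W} is $O(A\cL^{-1/100})$.

As $\sum_{a\le A}\vartheta(am+1)=\theta(x;m,1)$, it remains to average $\fS$. In terms of Ramanujan sums we have $\fS(u)=\sum_s\mu(s)^2c_s(u)/\phi(s)^2$, and
\[
\sum_{a\le A}c_s(am)=\sum_{d\mid s}\mu(s/d)\,d\Big\lfloor\frac{A(d,m)}d\Big\rfloor=A\phi(s)1_{s\mid m}+O\Big(\sum_{d\mid s}\min(d,x)\Big).
\]
Summing over $s$ gives $\sum_{a\le A}\fS(am)=Am/\phi(m)+O(\cL)$, which completes the proof.
\end{proof}

\section{The reduction to a determinant equation}

In Sections 4--6 we keep the hypotheses of Proposition \ref{main.prop} and put
\[
R=\lfloor\cL^{1/8}\rfloor,\quad J=\binom RK,\quad Y=B^{30},\quad T=\lfloor Q/Y^2\rfloor,\quad V=\exp(\cL^{1/4}),\quad U=x^{2/5}.
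\]
Note that $\cL^{K/10}\le J\le\cL^K\le2B$. For $x<u\le8x$, Vaughan's identity gives
\begin{equation}\label{vaughan}
\Lambda(u+1)~=~\sum_{d\mid u+1}\gamma_d(u)+\sum_{\substack{mn=u+1\\ n>x^{1/20}}}\alpha_m\Lambda(n)+O(x^{-1/2}),
\end{equation}
where
\[
\gamma_d(u)=1_{d\le U}\,\mu(d)\log\frac ud-\sum_{\substack{d_1d_2=d\\ d_1\le U,\ d_2\le x^{1/20}}}\mu(d_1)\Lambda(d_2),\qquad
\alpha_m=\sum_{\substack{d\mid m\\ d>U}}\mu(d).
\]
The first sum in \eqref{vaughan} accounts for the main term.

\begin{lemma}\label{typeI.lemma}
If $|\delta_h|\le1$, then
\[
\sum_{x<BQh\le2x}\delta_h\sum_{b\in\cB}\sum_{q\in\cQ}\bigg(\sum_{d\mid bqh+1}\gamma_d(bqh)-\fS(bqh)\bigg)~\ll~x\cL^{O(1)}Q^{-1/20}.
\]
\end{lemma}

\begin{proof}
Detect the condition $d\mid bqh+1$ by characters, and write $\log bqh=\log q+\log bh$. The nonprincipal characters contribute at most $\cL$ times a bounded number of sums
\[
\sum_{d\le x^{9/20}}\frac1{\phi(d)}\sum_{\chi\ne\chi_0}\Big|\sum_{q\in\cQ}\chi(q)(\log q)^j\Big|\,\Big|\sum_{v\le4x/Q}a_v\chi(v)\Big|,
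\]
with $j\in\{0,1\}$ and $a_v\ll\tau(v)\cL$. Write $d=d'd''$, where $d'$ is the conductor of $\chi$, and use $\phi(d)\ge\phi(d')\phi(d'')$. By \eqref{primes} the sum over $q$ is $O(Q^{9/10})$, so the conductors $d'\le Q^{1/20}$ contribute $O(x\cL^{O(1)}Q^{-1/20})$. For $D<d'\le2D$ with $Q^{1/20}\le D\le x^{9/20}$, we apply the large sieve for each $d''$ and obtain
\[
\ll~\cL^{O(1)}D^{-1}(D+Q^{1/2})\big(D+(x/Q)^{1/2}\big)x^{1/2}~\ll~x\cL^{O(1)}Q^{-1/20}.
\]

For each $u=bqh$, the principal characters give $\sum_{(d,u)=1}\gamma_d(u)/\phi(d)$. If $(d_2,u)=1$, then
\[
\sum_{(d_1,u)=1}\frac{\mu(d_1)\phi(d_2)}{\phi(d_1d_2)d_1^s}=\frac{G(s)}{\zeta(1+s)},\qquad
G(s)=\prod_{p\mid u}\frac1{1-p^{-1-s}}\prod_{p\nmid ud_2}\frac{1-p^{-s}/(p-1)}{1-p^{-1-s}}.
\]
The function $G$ is analytic and $O_\ep(x^\ep)$ for $\Re s\ge-1/9$, and $G(0)=\fS(u)$ when $d_2=1$. Perron's formula therefore yields
\[
\sum_{\substack{d_1\le U\\(d_1,u)=1}}\frac{\mu(d_1)}{\phi(d_1d_2)}\ll\frac{x^{-1/25}}{\phi(d_2)},\qquad
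-\sum_{\substack{d\le U\\(d,u)=1}}\frac{\mu(d)\log d}{\phi(d)}=\fS(u)+O(x^{-1/25}).
\]
So the principal characters give $\fS(u)+O(x^{-1/30})$, as required.
\end{proof}

We turn to the second sum in \eqref{vaughan}. Fix $M,N$ with
\[
M\ge x^{2/5},\qquad N\ge x^{1/20},\qquad x/4<MN\le9x.
\]
Until the end of Section 6, the letters $m,m'$ denote integers in $(M,2M]$ and $n,n'$ denote \emph{primes} in $(N,2N]$. Put $f(l)=\sum_{mn=l}\alpha_m\log n$. For a function $g$ on $\Z$ define
\[
\cV(g)~=~\sum_{\substack{b,b'\in\cB\\(b,b')=1}}\ \sum_{\substack{q,q'\in\cQ\\ q\ne q'}}\ \sum_{l,l'}f(l)f(l')\,g\big(bq(l-1)-b'q'(l'-1)\big).
\]
We write the indicator function of $0$ as $\kappa^\sharp+\kappa$, where the major arc part is
\[
\kappa^\sharp(j)=\frac1T\max\Big(0,1-\frac{|j|}T\Big)\sum_{s\le Y}\ \sum_{\substack{r\bmod s\\(r,s)=1}}e\Big(\frac{rj}s\Big).
\]
Both $\kappa^\sharp$ and $\kappa$ are real, even, and supported on $|j|\le T$, and $\kappa^\sharp(j)\ll Y^4/Q$.

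\begin{prop}\label{major.prop}
We have $\cV(\kappa^\sharp)\ll Qx\cL^{O(1)}$.
\end{prop}

\begin{prop}\label{minor.prop}
We have $\cV(\kappa)\ll BQx\cL^{O(1)}J^{-1/2}$.
\end{prop}

\begin{proof}[Proof of Proposition \ref{main.prop}]
Replace the absolute values by signs $\delta_h$. We may replace $\vartheta$ by $\Lambda$, and discard the proper prime powers $n$ in \eqref{vaughan}, at a total cost of $O(x^{49/50})$. By Lemma \ref{typeI.lemma}, a dyadic decomposition, and Cauchy's inequality in $h$, it is then enough to show that
\begin{equation}\label{variance}
\sum_{h\ge1}\Big(\sum_{b\in\cB}\sum_{q\in\cQ}f(bqh+1)\Big)^2~\ll~BQx\cL^{O(1)-K/20}.
\end{equation}
Expand the square. Since $f(l)\ll\tau(l)^2\cL$, Shiu's bound for divisor sums in progressions \cite{S} shows that each pair $bq,b'q'$ contributes $O(x\cL^{O(1)}/BQ)$. Only $O(B^2Q^2\cL^{-K})$ pairs have a common factor, so these may be ignored. For a coprime pair, the equation $bq(l-1)=b'q'(l'-1)$ holds exactly when $l=b'q'h+1$ and $l'=bqh+1$ for some $h$. The coprime pairs thus contribute $\cV(\kappa^\sharp)+\cV(\kappa)$, and \eqref{variance} follows from Propositions \ref{major.prop} and \ref{minor.prop}.
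\end{proof}

\begin{proof}[Proof of Proposition \ref{major.prop}]
We may include the terms with $q=q'$. Indeed, for given $b,b',q$, each of $l,l'$ determines the other, so these terms total $O(B^2Y^4x\cL^{O(1)})$.

Now fix $b,b'$, the fraction $r/s$, and the reduced classes of $q$ and $q'$ modulo $s$. There are $O(B^2Y^4)$ choices. The number $\max(0,T-|u-u'|)$ is the measure of the set of $v$ with $u,u'\in(v,v+T]$. By Cauchy's inequality, each choice therefore contributes at most the largest of the quantities
\[
I=\frac1{T^2}\int\bigg|\sum_{\substack{q\equiv q_0\ (\mathrm{mod}\ s)\\ v<bq(l-1)\le v+T}}f(l)\,e\Big(\frac{rbq_0(l-1)}s\Big)\bigg|^2dv.
\]
The integers $bq(l-1)$ have size $X=BQx$. Parseval's inequality for short intervals gives
\begin{equation}\label{parseval}
I~\ll~\frac X{T^2}\int_{-\infty}^\infty|P(t)F(t)|^2\min\Big(\frac TX,\frac1{|t|}\Big)^2dt,
\end{equation}
where
\[
P(t)=\sum_{\substack{q\in\cQ\\ q\equiv q_0\ (\mathrm{mod}\ s)}}q^{-it},\qquad
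F(t)=\sum_lf(l)\,e\Big(\frac{rbq_0(l-1)}s\Big)(l-1)^{-it}.
\]
(For intervals $(v,ve^\delta]$ with $\delta\ll T/X$, this bound is Plancherel's theorem. One passes to $(v,v+T]$ by writing it as $(v,w]\setminus(v+T,w]$ and averaging over $w\in[v+T,v+2T]$, as in \cite[Lemma 14]{MR}.)

For $Q<|t|\le x^3$ we have $P(t)\ll Q^{9/10}$ by \eqref{primes}. As $X/T\ge x$, the mean value theorem for $F$ shows that this range contributes $O(Q^{9/5}x\cL^{O(1)}/T)$ to \eqref{parseval}. The range $|t|>x^3$ contributes $O(x)$ trivially.

For $|t|\le Q$, replace $(l-1)^{-it}$ by $l^{-it}$ in $F$, with error $O(Q\cL^{O(1)})$. Write $l=djn$, where $m=dj$ and $d>U$. For fixed $j$ and $n$ we have a sum of $\mu(d)d^{-it}$ over an interval, twisted by a bounded function of period $s$. Split $d$ into classes modulo $s$, remove the factor $(d,s)$, and apply \eqref{mobius}. Since $s=x^{o(1)}$, this gives
\[
F(t)~\ll_\ep~x^{\ep}N\sum_{j\le2M/U}(M/j)^{8/9}+Q\cL^{O(1)}~\ll~x^{29/30},
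\]
so this range also contributes $O(x)$.

Hence $I\ll Q^{4/5}Y^2x\cL^{O(1)}$. The proposition follows because $B^2Y^6=B^{182}\le Q^{1/5}$.
\end{proof}

\section{The norm of a random submatrix}

In the next section we express $\cV(\kappa)$ as a quadratic form whose matrix is assembled from small pieces. Here we define those pieces and estimate their norms.

Let $\cP$ be the set of primes in $(\cL^K,\exp(\cL^{1/8})]$ that are not in $(Q,2Q]$. It contains every prime factor of every $b\in\cB$. Let $\cD$ be the set of products of $R$ distinct primes of $\cP$, so that $d\le V$ for $d\in\cD$. Call $d,d'\in\cD$ \emph{adjacent} if
\[
d=cb,\qquad d'=cb',\qquad\text{with }c=(d,d')\text{ and }b,b'\in\cB.
\]
The letters $c,b,b'$ will always have this meaning for an adjacent pair. Each $d$ is adjacent to $O(JB)$ others, and $JB\ll B^2$. We fix a real symmetric function $\varrho$ on $\cB\times\cB$ with $|\varrho|\le4$.

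Let $C_1$ be a large absolute constant. Suppose we are given numbers $Z\in[1,V^3]$ and $\xi\in[0,1]$ and, for each $p\in\cP$, a line $L_p$ through the origin in $(\Z/p\Z)^2$. For $z=(z_1,z_2)\in\Z^2$ put $\lin z=z_1+\xi z_2$, and let
\[
\Omega=\{z\in\Z^2:\ \gcd(z_1,z_2)=1,\ |z_2|\le C_1Z,\ \tfrac12<\lin z<2\}.
\]
The set $\Omega$ lies in a symmetric convex region of area $O(Z)$. The points of a lattice of index $g$ in this region either lie on one line through the origin or number $O(Z/g)$. Such a lattice therefore contains $O(1+Z/g)$ points of $\Omega$.

A \emph{state} is a triple $(d,q,z)\in\cD\times\cQ\times\Omega$ such that $dQ\ge Z/C_1$ and $z\in L_p$ for every $p\mid d$. There are $V^{O(1)}$ states. Let $\bA$ be the real symmetric matrix whose entry at the states $(d,q,z)$, $(d',q',z')$ is
\[
\varrho(b,b')\,\kappa\Big(\frac{\det(z,z')}c-bq+b'q'\Big)
\]
if $d,d'$ are adjacent and $q\ne q'$, and is $0$ otherwise. Here $c$ divides $\det(z,z')$, since $z$ and $z'$ lie on the same line modulo each prime factor of $c$.

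For $d\in\cD$, let $\mathcal N(d)$ be the set of nonzero integers of the form $dr/s$, with $r,s$ integers of absolute value at most $4B^2$. A real number $\zeta$ is \emph{$d$-good} if
\[
\|j\nu\zeta\|>Q^{-1/2}\qquad\text{for all }\nu\in\mathcal N(d)\text{ and }1\le j\le Q^{1/2}B^{-12}.
\]
The numbers in $[0,1]$ that are not $d$-good form a union of $V^{O(1)}$ intervals, of total length $O(B^{-8})$. Given a state $(d,q,z)$, choose $z^*\in\Z^2$ with $\det(z,z^*)=1$ and put $\zeta=\lin{z^*}/\lin z$, which is well defined modulo $1$. We call the state \emph{good} if $\zeta$ is $d$-good, and we let $\bA_0$ be the principal submatrix of $\bA$ on the good states. If the state is good and $d=cb$ with $b\in\cB$, then $c\in\mathcal N(d)$, and Dirichlet's theorem gives coprime $r,s$ with
\begin{equation}\label{dirichlet}
Q^{1/2}B^{-12}<s\le Q^{1/2},\qquad|sc\zeta-r|\le Q^{-1/2}.
\end{equation}

\begin{lemma}\label{full.lemma}
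We have $\|\bA\|\ll B^2Q$ and $\|\bA_0\|\ll Q$.
\end{lemma}

\begin{proof}
We have $\kappa(j)=\int_0^1\hat\kappa(\theta)e(j\theta)\,d\theta$, where
\[
\hat\kappa(\theta)=1-\sum_{s\le Y}\ \sum_{\substack{r\bmod s\\(r,s)=1}}\Phi\Big(\theta-\frac rs\Big),\qquad\Phi(\beta)=\Big(\frac{\sin\pi T\beta}{T\sin\pi\beta}\Big)^2.
\]
The fractions are $Y^{-2}$-spaced, so all but the one nearest to $\theta$ contribute $O(Y^6/T^2)$. Also $1-\Phi(\beta)\ll(T\beta)^2$. Hence $\hat\kappa(\theta)\ll1$ always, and $\hat\kappa(\theta)\ll1/Y$ if $\theta$ is within $Y/Q$ of a fraction with denominator at most $Y$.

Each of the two norms is at most $O(B^2)$ times the largest norm of a block belonging to one adjacent pair $d,d'$. In such a block we may restore the entries with $q=q'$ at the cost of a factor $2$, since they form a direct sum of submatrices of the restored block. Insert the Fourier integral for $\kappa$, and apply Cauchy's inequality and Parseval's identity to the sums over $q$ and $q'$. We find that the block has norm
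\begin{equation}\label{block}
\ll~\sup_\theta|\hat\kappa(\theta)|\,\|\mathbf E_\theta\|,\qquad\text{where }\mathbf E_\theta=\big(e(\theta\det(z,z')/c)\big)_{z,z'}.
\end{equation}
There are $O(1+Z/d)=O(Q)$ vectors $z$, and likewise for $z'$. So $\|\mathbf E_\theta\|\ll Q$, which proves the first bound.

For the second, fix a good state $(d,q,z)$; if there is none, the block is empty. Every vector $z'$ indexing a row or column of $\mathbf E_\theta$ can be written as $z'=iz+ctz^*$ with integers $i,t$. Here $ct=\det(z,z')=\lin zz_2'-\lin{z'}z_2\ll Z$, so $t\ll BQ$, and $0<i+tc\zeta<4$. Take $r,s$ as in \eqref{dirichlet}, and choose $r',s'$ with $sr'-s'r=1$ and $0\le s'<s$. The new coordinates $v_1=si+rt$ and $v_2=s'i+r't$ satisfy
\[
v_1=s(i+tc\zeta)-t(sc\zeta-r)\ll BQ^{1/2},\qquad v_2=\frac{t+s'v_1}s\ll B^{13}Q^{1/2},
\]
and in these coordinates the determinant divided by $c$ is $v_1v_2'-v_2v_1'$. Thus $\mathbf E_\theta$ is a submatrix of the tensor product of $\mathbf H=(e(\theta vv'))_{|v|,|v'|\le A}$ with its complex conjugate, for some $A\asymp B^{13}Q^{1/2}$. Consequently
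\[
\|\mathbf E_\theta\|~\le~\|\mathbf H\mathbf H^*\|~\ll~\sum_{|v|\le2A}\min\big(A,\|v\theta\|^{-1}\big).
\]
Choose a reduced fraction $r_1/s_1$ with $s_1\le Q/Y$ and $|\theta-r_1/s_1|\le Y/(s_1Q)$. If $s_1\le Y$, then $\hat\kappa(\theta)\ll1/Y$ and the last sum is $O(A^2)$. If $s_1>Y$, Vinogradov's estimate bounds the sum by $O((A^2/s_1+A+s_1)\cL)$. In both cases \eqref{block} is $O(B^{26}Q\cL/Y)=O(Q/B^2)$.
\end{proof}

For $q\in\cQ$ and a line $L$ through the origin modulo $q$, the states $(d,q,z)$ with $z\in L$ form a \emph{cell}. Since $z$ is primitive, the $O(Q^2)$ cells partition the states. Let $\Pi_{q,L}$ be the coordinate projection onto a cell.

\begin{lemma}\label{cell.lemma}
For any two cells,
\begin{align*}
\|\bA\Pi_{q,L}\|^2&\ll B^4Q,&\|\Pi_{q',L'}\bA\Pi_{q,L}\|&\ll B^2,\\
\|\bA_0\Pi_{q,L}\|^2&\ll JQ,&\|\Pi_{q',L'}\bA_0\Pi_{q,L}\|&\ll1.
\end{align*}
\end{lemma}

\begin{proof}
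Suppose that every row of a symmetric matrix has absolute sum at most $\rho_1$, and absolute sum at most $\rho_2$ within each cell. By Schur's test, the two quantities in question are at most $\rho_1\rho_2$ and $\rho_2$ for that matrix. We apply this separately to the two parts of $\kappa=1_{\{0\}}-\kappa^\sharp$.

A cell contains $O(1+Z/(d'Q))=O(1)$ states with a given $d'$. For the part coming from $\kappa^\sharp$ we thus have $\rho_2\ll B^2Y^4/Q$ and $\rho_1\ll B^2Y^4Q$. This is acceptable since $B^4Y^8\le Q$.

For the other part, fix a state $(d,q,z)$, and call $(d',q',z')$ a neighbor if the corresponding entry is nonzero. Then
\begin{equation}\label{neighbor}
z'=iz+jz^*,\qquad j=dq-d'q',\qquad0<i+j\zeta<4.
\end{equation}
So there are at most four neighbors for each $d',q'$. This gives $\rho_2\ll B^2$ and $\rho_1\ll B^2Q$, and the bounds for $\bA$ follow.

Now let $(d,q,z)$ be good. A prime $p\mid b'q'$ does not divide $dq$, so $j\equiv dq\not\equiv0\pmod p$. Hence the line modulo $p$ that contains $z'$ determines $i$ modulo $p$. We use this twice.

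First take two neighbors in one cell, with first entries $d_1,d_2$ and coordinates $(i_1,j_1)$, $(i_2,j_2)$. Then $q'\mid i_1-i_2$ and $j_1-j_2=(d_2-d_1)q'$, so \eqref{neighbor} gives $\|(d_2-d_1)\zeta\|<4/Q$. If $d_2-d_1$ were nonzero it would lie in $\mathcal N(d)$, contrary to goodness. So $d_1=d_2$, and then $|i_1-i_2|<4$ forces $i_1=i_2$. Thus $\rho_2\ll1$.

Next take two neighbors with the same $d'=cb'$ and second entries $q_1,q_2$. Both vectors lie on $L_p$ for $p\mid b'$, so $b'\mid i_1-i_2$. As $j_1-j_2=cb'(q_2-q_1)$, we get $\|(q_2-q_1)c\zeta\|<4/B$. By \eqref{dirichlet}, any $s$ consecutive integers $t$ include $O(1+s/B)=O(s/B)$ solutions of $\|tc\zeta\|<4/B$. So each of the $O(JB)$ values of $d'$ gives $O(Q/B)$ neighbors, and $\rho_1\ll JQ$.
\end{proof}

Put $k=\lfloor\cL^{1/2}\rfloor$, so that there are fewer than $e^k$ states. For a random matrix $\mathbf X$ write $\|\mathbf X\|_*=(\E\|\mathbf X\|^{2k})^{1/2k}$.

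\begin{lemma}\label{random.lemma}
Let the lines $L_q$, for $q\in\cQ$, be chosen independently at random, with no line having probability greater than $1/Q$. Put $\Pi=\sum_q\Pi_{q,L_q}$. Then
\[
\|\Pi\bA\Pi\|_*\ll kB^2\qquad\text{and}\qquad\|\Pi\bA_0\Pi\|_*\ll kJ^{1/2}.
\]
\end{lemma}

\begin{proof}
For $\cQ'\subset\cQ$ let $\Pi'=\sum_{q\in\cQ'}\Pi_{q,L_q}$ and $\Pi''=\Pi-\Pi'$. If $\bY$ is a fixed matrix indexed by the states, then $\|\bY\Pi'\|^2$ is the norm of $\sum_{q\in\cQ'}\bY\Pi_{q,L_q}\bY^*$. The expectation of this sum has norm at most $\|\bY\|^2/Q$. Hence \eqref{chernoff} gives
\begin{equation}\label{one.sided}
\|\bY\Pi'\|_*~\ll~Q^{-1/2}\|\bY\|+k^{1/2}\max_{q,L}\|\bY\Pi_{q,L}\|.
\end{equation}
Since $\Pi'$ and $\Pi''$ are independent, we may condition on $\Pi''$ and take $\bY=\Pi''\bA$. Moving the maximum over $O(Q^2)$ cells outside the expectation costs a factor $O(Q^{1/k})=O(1)$, so
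\[
\|\Pi''\bA\Pi'\|_*~\ll~Q^{-1/2}\|\Pi''\bA\|_*+k^{1/2}\max_{q,L}\|\Pi''\bA\Pi_{q,L}\|_*.
\]
Transposing and applying \eqref{one.sided} to $\Pi''$, we obtain
\[
\|\Pi''\bA\Pi'\|_*~\ll~\frac{\|\bA\|}Q+\Big(\frac kQ\Big)^{1/2}\max\|\bA\Pi_{q,L}\|+k\max\|\Pi_{q',L'}\bA\Pi_{q,L}\|.
\]
The entries of $\bA$ with $q=q'$ vanish, so $\Pi\bA\Pi$ is four times the average of $\Pi''\bA\Pi'$ over all subsets $\cQ'$. It therefore obeys the same bound. The argument applies equally to $\bA_0$, and Lemmas \ref{full.lemma} and \ref{cell.lemma} finish the proof.
\end{proof}

\section{The return to the integers}

We first show that lines coming from actual integers are random enough. Given a prime $n\in(N,2N]$ and an integer $u$ not divisible by $n$, put
\begin{equation}\label{data}
u^*=\frac{u\bar u-1}n,\qquad\xi=\frac{\bar u}n,\qquad L_p=\{z:\ z_1u+z_2u^*\equiv0\ (\mathrm{mod}\ p)\}
\end{equation}
for $p\in\cP\cup\cQ$. Together with $Z$, these data determine the matrices $\Pi\bA\Pi$ and $\Pi\bA_0\Pi$. With $C_2$ a large absolute constant, call $u$ \emph{exceptional} for $n$ and $Z$ if
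\[
\|\Pi\bA\Pi\|>C_2kB^2\qquad\text{or}\qquad\|\Pi\bA_0\Pi\|>C_2kJ^{1/2}.
\]
Since $x^{1/20}\le n\ll x^{3/5}$ and $M\ge x^{2/5}$, the error term in \eqref{kloosterman} is $O(|I_1|x^{-1/50})$ whenever $|I_1|\ge M$.

\begin{lemma}\label{exceptional.lemma}
For each $n$ and $Z$, at most $Me^{-k}$ positive integers $u\le ZM$ are exceptional.
\end{lemma}

\begin{proof}
As $\xi$ varies over $[0,1]$, only $V^{O(1)}$ vectors $z$ ever belong to $\Omega$, each for an interval of values of $\xi$. On that interval $d\zeta/d\xi=\lin z^{-2}$ lies between $1/4$ and $4$. We may therefore divide $[0,1]$ into $V^{O(1)}$ intervals $I$, on each of which the set $\Omega$ is constant, as is the $d$-goodness of $\zeta$ for every $d$ and $z$.

Fix $I$, and expand the trace of $(\Pi\bA\Pi)^{2k}$ as a sum over the $V^{O(k)}$ sequences of $2k$ triples in $\cD\times\cQ\times\Omega$. Each term is $O(1)^k$, and it depends only on the lines at the primes occurring in its triples. It is thus a function of $u$ and $\bar u$ modulo the product of those primes, which is $V^{O(k)}$ and is coprime to $n$. By \eqref{kloosterman},
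\[
\sum_{\substack{u\le ZM,\ n\nmid u\\ \bar u/n\in I}}\operatorname{tr}(\Pi\bA\Pi)^{2k}~=~ZM\Big(|I|\,\E\operatorname{tr}(\Pi\bA\Pi)^{2k}+O\big(V^{O(k)}x^{-1/50}\big)\Big),
\]
where in the expectation $u$ and $\bar u$ are replaced by independent uniform residues modulo each prime of $\cP\cup\cQ$. Note that $V^{O(k)}=\exp(O(\cL^{3/4}))=x^{o(1)}$.

In this model the lines are independent. A nonzero vector $z$ modulo $q$ lies on $L_q$ when $z_1nu+z_2(u\bar u-1)\equiv0\pmod q$. This has probability $1/q$ if $q\mid z_2$ and $(q-1)/q^2$ otherwise. We may thus condition on the lines at the primes of $\cP$ and apply Lemma \ref{random.lemma}. If $C_2$ is large enough, the expected trace is at most $V^{O(1)}(C_2kB^2/e)^{2k}$.

The trace is at least $\|\Pi\bA\Pi\|^{2k}$. Summing over $I$, we see that $\|\Pi\bA\Pi\|>C_2kB^2$ for at most $V^{O(1)}Me^{-2k}$ values of $u$. The same argument applies to $\bA_0$, and the lemma follows since $\log V=o(k)$.
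\end{proof}

A \emph{vertex} is a quadruple $(d,q,m,n)$ with $d\in\cD$, $q\in\cQ$, and $n\nmid m$. We call it good if $\overline{dqm}/n$ is $d$-good, and exceptional if $u=dqm$ is exceptional for $n$ and $Z=2dq$. Let $\bG$ be the symmetric matrix whose entry at the vertices $(d,q,m,n)$, $(d',q',m',n')$ is
\[
\varrho(b,b')\,\kappa\big(bq(mn'-1)-b'q'(m'n-1)\big)
\]
if $d,d'$ are adjacent and $q\ne q'$, and is $0$ otherwise.

\begin{lemma}\label{global.lemma}
We have $\|\bG\|\le V^{O(1)}$. The principal submatrix of $\bG$ on the nonexceptional vertices has norm $O(kB^2)$, and that on the good nonexceptional vertices has norm $O(kJ^{1/2})$.
\end{lemma}

\begin{proof}
Call $\log(dqm/n)$ the slope of a vertex. At a nonzero entry of $\bG$, the numbers $bqmn'$ and $b'q'm'n$ have size $BQx$ and differ by $O(BQ)$. The two slopes therefore differ by at most $C_0/x$, for an absolute constant $C_0$. Sort the vertices by slope into consecutive intervals of length $C_0/x$. Each of our three matrices is then block tridiagonal. So it suffices to bound its restriction to the vertices whose slopes are within $2C_0/x$ of the slope of one of its vertices $(d_0,q_0,m_0,n_0)$.

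Take the data \eqref{data} for $u_0=d_0q_0m_0$ and $n_0$, with $Z=2d_0q_0$. The vectors $(u_0,n_0)$ and $(u_0^*,\bar u_0)$ have determinant $1$. For each vertex under consideration we may thus write
\[
(dqm,n)~=~z_1(u_0,n_0)+z_2(u_0^*,\bar u_0)
\]
with $z\in\Z^2$, and $z$ is primitive because $n\nmid dqm$. The second coordinate gives $\lin z=n/n_0\in(\frac12,2)$, and the first shows that $z\in L_p$ for every $p\mid dq$. The closeness of the slopes gives $dq\asymp Z$ and
\[
z_2=u_0n-n_0dqm\ll u_0N/x\ll Z.
\]
Hence, if $C_1$ is large enough, $(d,q,z)$ is a state in the range of $\Pi$.

This map from vertices to states is injective. It preserves entries, since $\det(z,z')=c(bqmn'-b'q'm'n)$. It also preserves goodness: the vector $z^*$ corresponds to an integer vector $(v,w)$ with $dqmw-nv=1$, and $\zeta=w/n$. Our restriction is therefore a principal submatrix of $\Pi\bA\Pi$, or of $\Pi\bA_0\Pi$ in the third case. The first assertion now follows from Lemma \ref{full.lemma}, and the other two from the definition of an exceptional vertex.
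\end{proof}

\begin{proof}[Proof of Proposition \ref{minor.prop}]
In the definition of $\cV(\kappa)$, expand $f(l)f(l')$ with $l=mn'$ and $l'=m'n$. We first remove the terms with $n\mid m$. In such a term $n$ divides $bqmn'-b'q'm'n$, which is $O(BQ)$, so this difference is $0$. Then $m=b'q'nj$ and $m'=bqn'j$ with $j\ll M/(BQN)$, and the value of $\kappa$ is $\kappa(b'q'-bq)\ll Y^4/Q$. Since $|\alpha_m\alpha_{m'}|\le4^{K+2}\tau(j)^2$, these terms total $O(BY^4x\cL^{O(1)})$, which is acceptable. The terms with $n'\mid m'$ are symmetric. Let $\cV'$ be the sum that remains.

Put $\sigma=\sum_{p\in\cP}1/p$, so that $1\le\sigma\le y$, and put $\Gamma=\sigma^{R-K}/(R-K)!$. Let $\Gamma(b,b')$ be the sum of $1/c$ over the products $c$ of $R-K$ distinct primes of $\cP$ not dividing $bb'$. Choosing these primes one at a time, we see that
\[
\Gamma(b,b')~\ge~\frac{(\sigma-2R/\cL)^{R-K}}{(R-K)!}~\ge~\frac\Gamma2.
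\]
We may therefore make the choice
\[
\varrho(b,b')=\frac{\sqrt{bb'}}B\cdot\frac\Gamma{\Gamma(b,b')}.
\]
Let $F$ be the vector with entry $\alpha_md^{-1/2}\log n$ at the vertex $(d,q,m,n)$. Since $\sqrt{dd'}=c\sqrt{bb'}$, summing over $c$ gives the identity
\begin{equation}\label{lift}
F^{\mathsf T}\bG F~=~\frac\Gamma B\,\cV'.
\end{equation}

Let $\Sigma=Qx\sigma^R/R!$. Suppose a set of vertices contains $O(\delta M)$ values of $m$ for each $d,q,n$. By Cauchy's inequality and the bounds $|\alpha_m|\le\tau(m)$ and $\sum_{d\in\cD}1/d\le\sigma^R/R!$, the restriction of $F$ to this set has norm $O(\delta^{1/4}\Sigma^{1/2}\cL^{O(1)})$. For the exceptional vertices we may take $\delta=e^{-k}$, by Lemma \ref{exceptional.lemma}. For the vertices that are not good we may take $\delta=B^{-8}$. To see this, apply \eqref{kloosterman} with $I_1=(dqM,2dqM]$, $g=dq$, and $r=0$, and sum over $s$ and over the $V^{O(1)}$ intervals of numbers that are not $d$-good.

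Now split $F$ into its exceptional part, its good nonexceptional part, and the rest. Lemma \ref{global.lemma} gives
\[
F^{\mathsf T}\bG F~\ll~\big(V^{O(1)}e^{-k/4}+kJ^{1/2}+kB^2\cdot B^{-2}\big)\Sigma\cL^{O(1)}~\ll~J^{1/2}\Sigma\cL^{O(1)}.
\]
Finally,
\[
\frac\Sigma\Gamma~=~\frac{Qx}J\cdot\frac{\sigma^K}{K!}~\le~\frac{Qxe^\sigma}J~\le~\frac{Qx\cL}J,
\]
so \eqref{lift} yields $\cV'\ll BQx\cL^{O(1)}J^{-1/2}$. This proves the proposition, and with it Theorems \ref{chain.thm} and \ref{ap.thm}.
\end{proof}

\section{Chains of fixed length and cycles of the power generator}

In this section implied constants may depend on the fixed parameters $k$, $A$, and $\ell$.

\begin{lemma}\label{step.lemma}
For each $A\ge1$ there is a number $C$ with the following property. Suppose $z$ is large and $S\subset(z,2z]$ is a set of at least $z(\log z)^{-A}$ primes. Then for some $z'\in[z,z(\log z)^C]$, at least $z'(\log z')^{-A-2}$ primes in $(z',2z']$ are congruent to $1$ modulo a member of $S$.
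\end{lemma}

\begin{proof}
Let $K$ be a large integer depending on $A$, and put $P=2(\log z)^K$. Some interval $(B,2B]$ contains a set $\cB$ of $\gg B(\log\log z)^{-K}$ products of $K$ distinct primes from $(P,2P]$. Let $Q=B^{1000}$, let $\cQ$ consist of all primes in $(Q,2Q]$, and let $x=2BQz$. Apply Proposition \ref{main.prop}, keeping only the terms $h=2p$ with $p\in S$. Since $\fS(2bqp)>1$, we get
\[
\sum_{p\in S}\sum_{b\in\cB}\sum_{q\in\cQ}\vartheta(2bqp+1)~\ge~\#S\,\#\cB\,\#\cQ-O(x\cL^{O(1)-K/40})~\gg~x\cL^{-A}y^{-K-1}
\]
if $K$ is large enough. The numbers $2bqp+1$ are distinct and lie in $(x,9x]$, so one of the intervals $(2^jx,2^{j+1}x]$ with $0\le j\le3$ contains enough primes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{polylog.thm}]
Apply Lemma \ref{step.lemma} $k$ times. We find a number $C$ such that, for large $z$, every set of at least $z(\log z)^{-A}$ primes in $(z,2z]$ has a member $p_0$ beginning a chain with $p_k\le p_0(\log p_0)^C$. So fewer than $z(\log z)^{-A}$ primes in this interval begin no such chain. It remains to sum over dyadic intervals.
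\end{proof}

\begin{proof}[Proof of Theorem \ref{cycles.thm}]
Take $k=A=2$ in Theorem \ref{polylog.thm}. There are $\gg x/\cL$ primes $p_0\in(x,2x]$ beginning a chain $p_0,p_1,p_2$ with $p_2\le p_0(\log p_0)^C$, and distinct $p_0$ give distinct $p_1$. Only $O(\cL^{2C})$ primes divide $\ell$ or one of the numbers $\ell^j-1$ with $1\le j\le(\log2x)^C$, so we may choose a chain in which $p_1$ is not among them. The order of $\ell$ modulo $p_1$ then does not divide $(p_1-1)/p_0$, and so it is a multiple of $p_0$.

At most $(p_2-1)/p_1$ nonzero residues modulo $p_2$ have order not divisible by $p_1$. If any other nonzero residue lies on a cycle of length $j$, then $\ell^j\equiv1\pmod{p_1}$, so $j\ge p_0$. The number of cycles modulo $p_2$ is therefore at most $1+p_2/p_1+p_2/p_0\le(\log p_2)^{C+1}$.
\end{proof}

\section{Longer chains}

Theorem \ref{chain.thm} does not answer Erd\H os's question, which asks for chains of length $(\log x)^{1-o(1)}$ below $x$. We indicate, heuristically, why the argument stops where it does.

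For $k$ much larger than $y$, the primes near $x$ that end a chain of length $k$ should have relative density roughly $y^k/k!$. To extend such a chain by our method, the exceptional moduli must be sparser than this. Each small prime factor of the multiplier saves at most a power of $\log x$, since the padding $d$ must remain below $x$, and a typical multiplier has at most about $y$ prime factors. We are led to the restriction $k\log(k/y)\ll y^2$, which is the range reached in Theorem \ref{chain.thm}. Multipliers with abnormally many prime factors would save more, but they are rare, and the resulting loss of density accumulates along the chain. A new idea seems to be needed to show that $H(p)>(\log\log p)^{2+\ep}$ infinitely often.

\end{document}
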